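\documentclass[10pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\WI}{\mathrm{W_2I}}
\newcommand{\WH}{\mathrm{W_2H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Dom}{\mathbb{D}(\mathcal{E})}
\newcommand{\Var}{\mathrm{Var}}

\numberwithin{equation}{section}

\begin{document}

\title[Transportation-information inequalities and Lyapunov functions]{A short proof of the Lyapunov characterization of quadratic transportation-information inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Y.~Liu states that, on a complete Riemannian manifold, the quadratic transportation-information inequality $\WI$ is equivalent to a Lyapunov condition. We give a short and self-contained proof, which rests on two observations:
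\begin{enumerate}
\item One supremum-convolution of a Kantorovich potential and one completed square suffice to derive $\WI$. Neither entropy nor the Hamilton-Jacobi equation is needed.
\item Conversely, the element of least energy in the convex set $\{w\geqslant 1\}$ is a Lyapunov function. Neither elliptic regularity nor a maximum principle is needed.
\end{enumerate}
The stability of $\WI$ under bounded perturbations follows at once.
\end{abstract}

\maketitle

\section{Introduction}

Transportation-information inequalities bound a Wasserstein distance by the Fisher information. They were introduced by Guillin-L\'eonard-Wu-Yao \cite{GLWY} in the study of deviations of Markov processes, and the quadratic one lies between the log-Sobolev inequality and Talagrand's inequality $\WH$. This paper simplifies the proof of its characterization by Lyapunov functions, which is the main theorem of Liu \cite{Liu15}.

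We work in the setting of \cite{Liu15}. Let $E$ be a connected complete Riemannian manifold of finite dimension with geodesic distance $d$, let $\mu(\mathrm{d}x)=e^{-V(x)}\mathrm{d}x$ be a probability measure with $V\in C^1(E)$, and let $\mathrm{L}=\Delta-\nabla V\cdot\nabla$. Write $\mu(f)=\int f\dd\mu$ and $\En[f]=\mu(|\nabla f|^2)$. The domain $\Dom$ consists of the $f\in L^2(\mu)$ with a weak gradient in $L^2(\mu)$. Since $E$ is complete, $C_c^\infty(E)$ is dense in $\Dom$; see \cite{BGL} for background.

For probability measures $\nu,\nu'$ on $E$, let $W_2(\nu,\nu')^2$ be the infimum of $\int d^2\dd\pi$ over their couplings $\pi$. Put $I(\nu|\mu)=\En[f]$ if $\nu=f^2\mu$ with $0\leqslant f\in\Dom$, and $I(\nu|\mu)=\infty$ otherwise. The inequality in question asks that, for every $\nu$,
\begin{equation}
  W_2(\nu,\mu)^2\leqslant 2C\, I(\nu|\mu). \tag{$\WI(C)$}
\end{equation}

Fix any $x_0\in E$ and set $d_0=d(\cdot,x_0)$. A function $W>0$ with $W^{-1}$ locally bounded is a \emph{Lyapunov function} if, for some $c>0$ and $b\geqslant 0$,
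\begin{equation}\label{eqLya}
  \mathrm{L}W\leqslant(-cd_0^2+b)W
\end{equation}
in the sense of distributions. Explicitly,
\begin{equation}\label{eqWeak}
  \int \nabla W\cdot\nabla\varphi+(b-cd_0^2)W\varphi\dd\mu\geqslant 0
  \qquad\text{for all } 0\leqslant\varphi\in C_c^1(E).
\end{equation}
We take $W\in H^1_{\mathrm{loc}}$, as is implicit in \cite{Liu15}. Remark \ref{remRough} shows that a locally integrable gradient is enough.

Cattiaux-Guillin-Wu \cite{CGW} derived $\WH$ from (\ref{eqLya}) with $W\geqslant1$. Liu \cite{Liu15} then proved that (\ref{eqLya}) is equivalent to $\WI$. To obtain $\WI$, he combines their theorem with the Bobkov-G\"otze criterion \cite{BG} and splits an entropy-type integral along a level set of the density. For the converse, he passes through $\WH$ and Gaussian integrability and solves a Schr\"odinger equation. He then shows that the solution is positive by means of the weak maximum principle, H\"older regularity and a barrier.

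Each half has been revisited. In the smooth Euclidean setting, Cattiaux-Guillin \cite{CG} applied the same construction to other functional inequalities, obtaining lower bounds on the solution from It\^o's formula. Liu \cite{Liu20} removed $\WH$ from the first half by proving the following analogue of Rothaus' lemma, which we quote only for comparison.

\begin{theorem}[{\cite{Liu20}}]\label{thmLiu}
Suppose that $\mu$ satisfies the Poincar\'e inequality with constant $C_P$. Let $f\geqslant0$, $\mu(f^2)=1$, $g=f-\mu(f)$ and $\sigma^2=\mu(g^2)>0$. Then
\[
  W_2(f^2\mu,\mu)^2\leqslant 2\sigma^2\,W_2(\sigma^{-2}g^2\mu,\mu)^2+96\,C_P\,\sigma^2 .
\]
\end{theorem}

This is the shortest earlier route from (\ref{eqLya}) to $\WI$ that we know of. To our knowledge, it still requires an integration in time along the Hamilton-Jacobi semigroup. One may therefore ask the following.

\begin{question}
Can the equivalence be proved without any semigroup and without the theory of elliptic equations?
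\end{question}

It can. We prove \cite[Theorem 1.3]{Liu15} in the following slightly stronger form.

\begin{theorem}\label{thmMain}
The following are equivalent:
\begin{enumerate}
\item $\mu$ satisfies $\WI(C)$ for some $C>0$.
\item There is a Lyapunov function $W>0$ satisfying (\ref{eqLya}).
\end{enumerate}
Moreover, under $\WI(C)$ one can take $W\in\Dom$ and $W\geqslant1$, with $c=1/(8C)$ and $b=\mu(d_0^2)/(2C)$.
\end{theorem}

In particular, the condition $W\geqslant1$ of \cite{CGW} need not be relaxed to get an equivalence. The same argument gives \cite[Theorem 1.4]{Liu15}, with no appeal to the stability of $\WH$.

\begin{theorem}\label{thmStable}
Let $\tilde\mu\ll\mu$ be a probability measure with $M^{-1}\leqslant\frac{\mathrm{d}\tilde\mu}{\mathrm{d}\mu}\leqslant M$ for some $M\geqslant1$. If $\mu$ satisfies $\WI$, then so does $\tilde\mu$.
\end{theorem}

The separate result of \cite{Liu15} on a restricted $\WI$ is not discussed here.

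Several ingredients are borrowed. Lemma \ref{lemLya} is the argument of Bakry-Barthe-Cattiaux-Guillin \cite{BBCG}. The plan of centering the square root of the density comes from \cite{Liu15,Liu20}, and Lemma \ref{lemCenter} is a form of Theorem \ref{thmLiu}. Regularization by supremum-convolution is classical \cite{LL}, and Gozlan-Roberto-Samson \cite[Lemma 2.2 and Proposition 4.4]{GRS} used it for $\WH$. The quadratic form in the converse is that of \cite{Liu15}. The link between positive forms and positive supersolutions is the Allegretto-Piepenbrink principle (see \cite{LSV}), and it is a textbook fact that obstacle problems produce supersolutions \cite{KS}. Our contribution is the direct proof of Lemma \ref{lemCenter} through Lemma \ref{lemConv}, together with the use of the obstacle $1$, which makes the positivity of $W$ automatic.

Besides basic properties of Sobolev functions, the proofs use Rademacher's theorem, the Poincar\'e-Wirtinger inequality on a smooth bounded connected domain, the projection theorem in Hilbert space, and Kantorovich duality \cite[Theorem 5.10]{Villani}. The last states that
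\begin{equation}\label{eqDual}
  W_2(\nu,\mu)^2=\sup\,\{\nu(u)-\mu(h)\},
\end{equation}
where the supremum runs over bounded continuous $u,h$ such that
\begin{equation}\label{eqPair}
  u(x)\leqslant h(y)+d^2(x,y)\qquad\text{for all }x,y\in E.
\end{equation}

Section 2 proves Theorem \ref{thmMain}, and Section 3 proves Theorem \ref{thmStable}.

\section{Equivalence of $\WI$ and the Lyapunov condition}

Both implications pass through the weighted inequality
\begin{equation}\label{eqWeight}
  \mu(d_0^2f^2)\leqslant A\,\En[f]+B\,\mu(f^2)\qquad\text{for all }f\in\Dom .
\end{equation}
We first recall, with proof, the argument of \cite{BBCG}.

\begin{lemma}\label{lemLya}
Condition (\ref{eqLya}) implies (\ref{eqWeight}) with $A=1/c$ and $B=b/c$. In turn, (\ref{eqWeight}) implies $\mu(d_0^2)\leqslant B$ and, for some $C_P>0$, the Poincar\'e inequality
\begin{equation}\label{eqPI}
  \Var_\mu(f)\leqslant C_P\,\En[f]\qquad\text{for all }f\in\Dom .
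\end{equation}
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(E)$, the function $f^2/W$ is nonnegative, compactly supported and in $H^1$. By approximation it may be used in (\ref{eqWeak}), which gives
\[
  \int(cd_0^2-b)f^2\dd\mu\leqslant\int 2\frac fW\nabla W\cdot\nabla f-\frac{f^2}{W^2}|\nabla W|^2\dd\mu\leqslant\En[f].
\]
Density and Fatou's lemma extend this to $\Dom$.

Now assume (\ref{eqWeight}). The choice $f=1$ gives $\mu(d_0^2)\leqslant B$. Let $\Omega$ be a smooth bounded connected domain containing the compact ball $\{d_0^2\leqslant B+1\}$, so that $1\leqslant d_0^2-B+(B+1)\mathbf 1_\Omega$ on $E$. The density of $\mu$ lies between two positive constants on $\Omega$. Hence the Poincar\'e-Wirtinger inequality provides a constant $\kappa$ such that $\mu(\mathbf 1_\Omega g^2)\leqslant\kappa\En[f]$, where $g$ is $f$ minus its average over $\Omega$. Applying (\ref{eqWeight}) to $g$, we get
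\[
  \Var_\mu(f)\leqslant\mu(g^2)\leqslant\mu\big((d_0^2-B)g^2\big)+(B+1)\mu(\mathbf 1_\Omega g^2)\leqslant\big(A+(B+1)\kappa\big)\En[f].\qedhere
\]
\end{proof}

The key step inserts between $u$ and $h$ a function whose gradient is controlled by its gap to $h$.

\begin{lemma}\label{lemConv}
Let $u,h$ be bounded continuous functions satisfying (\ref{eqPair}), and put
\[
  v(x)=\sup_{z\in E}\,\{u(z)-2d^2(x,z)\}.
\]
Then $v$ is bounded and Lipschitz, $u\leqslant v$, and
\begin{align}
  v(x)&\leqslant h(y)+2d^2(x,y)&&\text{for all }x,y, \label{eqV1}\\
  v+\tfrac1{16}|\nabla v|^2&\leqslant h&&\text{almost everywhere}. \label{eqV2}
\end{align}
\end{lemma}

\begin{proof}
Clearly $u\leqslant v\leqslant\sup u$. Fix $x$. Closed balls are compact, so the supremum is attained at some $z$, and $r=d(x,z)$ satisfies $2r^2\leqslant\sup u-\inf u$. By (\ref{eqPair}), for every $y$,
\[
  v(x)=u(z)-2r^2\leqslant h(y)+\big(r+d(x,y)\big)^2-2r^2 .
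\]
This gives (\ref{eqV1}), and for $y=x$ it gives $v(x)+r^2\leqslant h(x)$. Next, using $z$ as a competitor in the definition of $v(y)$,
\[
  v(x)-v(y)\leqslant 2d^2(y,z)-2r^2\leqslant 4r\,d(x,y)+2d^2(x,y).
\]
Since $r$ is bounded uniformly in $x$ and $v$ is bounded, $v$ is Lipschitz. If $v$ is differentiable at $x$, the same inequality gives $|\nabla v(x)|\leqslant4r$. Thus (\ref{eqV2}) follows from Rademacher's theorem.
\end{proof}

\begin{lemma}\label{lemCenter}
Assume (\ref{eqPI}) and $\mu(d_0^2)<\infty$. If $\mu(f^2)=1$ and $g=f-\mu(f)$, then
\[
  W_2(f^2\mu,\mu)^2\leqslant 16C_P\,\mu(g^2)+4\int\big(d_0^2+\mu(d_0^2)\big)g^2\dd\mu .
\]
\end{lemma}

\begin{proof}
Take $u,h$ as in (\ref{eqDual}). After adding the same constant to both, we may assume $\mu(h)=0$. Let $v$ be given by Lemma \ref{lemConv}. Integrating (\ref{eqV2}) and using (\ref{eqPI}), we find
\[
  \mu(v)\leqslant-\frac{\En[v]}{16}\leqslant-\frac{\Var_\mu(v)}{16C_P}.
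\]
Write $f=m+g$ with $m=\mu(f)$. Since $\mu(g)=0$, the Cauchy-Schwarz inequality and completion of the square yield
\begin{align}
  \mu(uf^2)\leqslant\mu(vf^2)&=m^2\mu(v)+2m\,\mu(vg)+\mu(vg^2)\notag\\
  &\leqslant-\frac{m^2\Var_\mu(v)}{16C_P}+2\sqrt{m^2\Var_\mu(v)\,\mu(g^2)}+\mu(vg^2)\notag\\
  &\leqslant16C_P\,\mu(g^2)+\mu(vg^2).\label{eqSquare}
\end{align}
Finally, integrating (\ref{eqV1}) with respect to $\mu(\mathrm{d}y)$ gives $v\leqslant4d_0^2+4\mu(d_0^2)$. Insert this bound and take the supremum over $u,h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
We treat the two implications in turn.

\smallskip
\textbf{Part 1}. Suppose that a Lyapunov function exists. Lemma \ref{lemLya} gives (\ref{eqWeight}), (\ref{eqPI}) and $\mu(d_0^2)\leqslant B$. Let $\nu=f^2\mu$ with $0\leqslant f\in\Dom$, and let $g=f-\mu(f)$. By Lemma \ref{lemCenter}, then (\ref{eqWeight}) for $g$, then (\ref{eqPI}),
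\[
  W_2(\nu,\mu)^2\leqslant4A\,\En[f]+(16C_P+8B)\,\mu(g^2)\leqslant\big(4A+8BC_P+16C_P^2\big)\En[f].
\]
This is $\WI(C)$ with $C=2A+4BC_P+8C_P^2$.

\smallskip
\textbf{Part 2}. Suppose that $\WI(C)$ holds. Integrating $d_0^2(x)\leqslant2d^2(x,y)+2d_0^2(y)$ against couplings shows that
\[
  \nu(d_0^2)\leqslant2W_2(\nu,\nu')^2+2\nu'(d_0^2)
\]
for all probability measures $\nu,\nu'$. Taking $\nu=\mu$, and $\nu'$ with compact support and finite information, we see that $\mu(d_0^2)<\infty$. Now take $\nu=f^2\mu/\mu(f^2)$ and $\nu'=\mu$. Since $\En[|f|]\leqslant\En[f]$, we obtain (\ref{eqWeight}) with $A=4C$ and $B=2\mu(d_0^2)$.

Set $c=1/(2A)$ and $b=B/A>0$, and define on $\Dom$
\[
  q(f,\varphi)=\int\nabla f\cdot\nabla\varphi+(b-cd_0^2)f\varphi\dd\mu .
\]
By (\ref{eqWeight}),
\[
  \tfrac12\big(\En[f]+b\mu(f^2)\big)\leqslant q(f,f)\leqslant\En[f]+b\mu(f^2),
\]
so $q$ is an inner product that gives $\Dom$ its usual Hilbert topology. The set $K=\{w\in\Dom: w\geqslant1\text{ a.e.}\}$ is closed and convex, and it contains $1$. Let $W$ be its element of least $q$-norm, represented by a function that is everywhere at least $1$. If $0\leqslant\varphi\in\Dom$ and $t>0$, then $W+t\varphi\in K$. Hence
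\[
  0\leqslant q(W+t\varphi,W+t\varphi)-q(W,W)=2t\,q(W,\varphi)+t^2q(\varphi,\varphi).
\]
Dividing by $t$ and letting $t\downarrow0$ gives $q(W,\varphi)\geqslant0$, which is (\ref{eqWeak}). So $W$ is a Lyapunov function, with the stated constants.
\end{proof}

We close the section with three side remarks.

\begin{remark}\upshape
Integrate (\ref{eqV1}) against couplings of $\sigma^{-2}g^2\mu$ and $\mu$, where $\sigma^2=\mu(g^2)$. This gives $\mu(vg^2)\leqslant2\sigma^2W_2(\sigma^{-2}g^2\mu,\mu)^2$. Thus (\ref{eqSquare}) also proves Theorem \ref{thmLiu}, with $16$ in place of $96$.
\end{remark}

\begin{remark}\upshape
If a continuous Lyapunov function is wanted, define $W$ instead by the Riesz representation $q(W,\varphi)=b\mu(\varphi)$ for all $\varphi\in\Dom$. This is the construction of \cite{Liu15}, up to the choice of constants. Then $q(W-1,\varphi)=c\mu(d_0^2\varphi)$. For $\varphi=\max(1-W,0)$ this gives $-q(\varphi,\varphi)\geqslant0$, so again $W\geqslant1$. Now $W$ is a weak solution of $\mathrm{L}W=(b-cd_0^2)W-b$, a locally uniformly elliptic equation with locally bounded coefficients. It is therefore locally H\"older continuous \cite[Theorem 8.22]{GT}.
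\end{remark}

\begin{remark}\label{remRough}\upshape
Lemma \ref{lemLya}, and hence the theorem, remains true if $W$ and $\nabla W$ are only locally integrable. Let $\rho_\varepsilon$ be standard mollifiers on $\mathbb{R}^n$. Friedrichs' lemma (see \cite[Lemma II.1]{DL}) states that, for smooth $a$ and $w\in L^1_{\mathrm{loc}}$,
\[
  \partial_i\big(a\,(w*\rho_\varepsilon)\big)-\big(\partial_i(aw)\big)*\rho_\varepsilon\to0\quad\text{in }L^1_{\mathrm{loc}} .
\]
Given $f\in C_c^\infty(E)$, cover its support by finitely many charts. In each chart, mollify $W$ and apply the lemma with $w=\partial_jW$ to the second-order part of $\mathrm{L}$; the lower-order terms converge in $L^1_{\mathrm{loc}}$. Glue the results with a partition of unity. The terms containing derivatives of the partition tend to $0$ in $L^1$, because the partition sums to $1$. Near the support of $f$ we obtain smooth functions $W_\varepsilon$, bounded below by a positive constant independent of $\varepsilon$, such that $\mathrm{L}W_\varepsilon\leqslant(b-cd_0^2)W_\varepsilon+r_\varepsilon$ with $r_\varepsilon\to0$ in $L^1$. The first computation in the proof of Lemma \ref{lemLya} applies to $W_\varepsilon$, with an error of at most $\mu(f^2|r_\varepsilon|/W_\varepsilon)\to0$.
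\end{remark}

\section{Stability of $\WI$}

The Dirichlet form of $\tilde\mu$ is $\tilde\En[f]=\tilde\mu(|\nabla f|^2)$, with the same domain $\Dom$.

\begin{proof}[Proof of Theorem \ref{thmStable}]
By Part 2 above and Lemma \ref{lemLya}, $\mu$ satisfies (\ref{eqWeight}) and (\ref{eqPI}). Therefore
\begin{gather*}
  \tilde\mu(d_0^2f^2)\leqslant M\mu(d_0^2f^2)\leqslant M^2\big(A\,\tilde\En[f]+B\,\tilde\mu(f^2)\big),\\
  \Var_{\tilde\mu}(f)\leqslant\tilde\mu\big((f-\mu(f))^2\big)\leqslant M\,\Var_\mu(f)\leqslant M^2C_P\,\tilde\En[f].
\end{gather*}
Lemma \ref{lemCenter} and the computation in Part 1 use only these two inequalities and the absolute continuity of the measure with respect to the volume. They therefore apply to $\tilde\mu$, and give $\WI(\tilde C)$ with $\tilde C=2M^2A+4M^4BC_P+8M^4C_P^2$.
\end{proof}

\end{document}
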